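# The free LAnKe with five and six brackets, and its first unstable layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ρ_{n,k} be the representation of the symmetric group on the multilinear k-bracket component of the free Filippov n-algebra. Its decomposition for all n was known for k ≤ 4. We determine it for k = 5 and k = 6. We also determine the first unstable summand γ_{k−1,k} for every k, and we disprove a conjecture of Friedmann, Hanlon and Wachs for every n ≥ 3.

## 1. Introduction

We work over ℂ. A *LAnKe*, or Filippov n-algebra, is a vector space with an alternating n-linear bracket for which every map [x_1,…,x_{n−1},·] is a derivation. Put m = (n−1)k+1. Let ρ_{n,k} be the S_m-module spanned by the multilinear words with k brackets in the free LAnKe.

We write λ for the Specht module S^λ, write partitions as strings of digits, and use + for direct sum. The module k∪M is obtained by putting a row of length k on top of every constituent of M. Doing this a times gives k^a∪M.

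### Previous results

- The case n = 2 is the Lie representation, decomposed by Kraśkiewicz and Weyman [KW].
- Friedmann, Hanlon, Stanley and Wachs [FHSW] proved ρ_{n,2} = 2^{n−1}1.
- Friedmann, Hanlon and Wachs [FHW] decomposed ρ_{n,3} and ρ_{n,4}; see also Maliakas and Stergiopoulou [MS1, MS2]. In particular,

  (1) for k = 2, 3, 4, every constituent of ρ_{n,k} has at most n+k−2 rows.
- One has ρ_{n,k} = (k∪ρ_{n−1,k}) + γ_{n,k}, where the constituents of γ_{n,k} have fewer than k columns [FHW]. Moreover γ_{n,k} = 0 for n ≥ k [FHW, MS2].

To my knowledge, γ_{3,4} is the only nonzero γ_{n,k} with n ≥ 3 that has been determined. Conjecture 1.6 of [FHW] says that if n ≤ j < k, then γ_{n,k} has a constituent with exactly j columns.

### New results

In Section 2 we define an S_{m+1}-module W_{n,k}. Let N_{n,k} be the sum of its constituents with fewer than k columns. The known recursion lifts to W_{n,k}, where it stabilizes one step earlier.

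**Theorem 1.** The restriction of W_{n,k} to S_m is ρ_{n,k}. For n ≥ 3,

W_{n,k} = (k∪W_{n−1,k}) + N_{n,k}.

Moreover N_{n,k} = 0 for k ≤ n+1.

So ρ_{n,k} is obtained from W_{n,k} by removing a box in all possible ways.

A family 𝓕 of n-element sets of positive integers is *shifted* if it is closed under replacing an element of a member by a smaller number not in that member. Let deg 𝓕 be the partition whose p-th part counts the members containing p.

**Theorem 2.** For every n ≥ 2,

N_{n,n+2} = Σ_𝓕 deg 𝓕 and γ_{n+1,n+2} = (n+1)∪N_{n,n+2}.

The sum is over the shifted families of n+1 sets of size n in which any two members share at least n−2 elements.

**Theorem 3.** We have

- W_{n,5} = (5^{n−2}∪W_{2,5}) + (5^{n−3}∪N_{3,5}),
- W_{n,6} = (6^{n−2}∪W_{2,6}) + (6^{n−3}∪N_{3,6}) + (6^{n−4}∪N_{4,6}),

where terms with a negative exponent are omitted, and

- W_{2,5} = 511 + 421 + 331 + 3211 + 22111,
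- N_{3,5} = 441111 + 43221 + 3333,
- W_{2,6} = 62 + 521 + 5111 + 44 + 431 + 2·422 + 4211 + 41111 + 2·3311 + 3221 + 32111 + 2222 + 221111,
- N_{3,6} = 4442 + 44321 + 44222 + 433211 + 5∪(5211 + 432 + 4311 + 4221 + 42111 + 3321 + 33111 + 32211 + 321111 + 22221),
- N_{4,6} = 55511111 + 5542211 + 553322 + 544331 + 44444.

This gives ρ_{n,5} and ρ_{n,6} for all n. For example,

γ_{3,5} = 4421 + 44111 + 4331 + 4322 + 2·43211 + 431111 + 42221 + 422111 + 3332 + 33221.

**Theorem 4.** Conjecture 1.6 of [FHW] is false for every n ≥ 3. More precisely:

(a) If n ≥ 4, every constituent of ρ_{n,n+3} has more than n columns.

(b) If n ≥ 3 and j is fixed, then for all large k every constituent of ρ_{n,k} has more than j columns.

The full decomposition for k ≥ 7 remains open.

## 2. Unrooted trees and the proof of Theorem 1

### 2.1 The module W_{n,k}

We follow the model of the cyclic Lie operad [GK]. Consider trees with k vertices of valence n+1 and with m+1 external *legs*, labelled 0,…,m. "Edge" always means an internal edge. The half-edges at each vertex, legs included, are ordered, and reordering them multiplies the tree by the sign.

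Let W_{n,k} be the span of these trees modulo the relations

(2) Σ_{a=0}^n (−1)^a ⟨h_0,…,ĥ_a,…,h_n | h_a,y_2,…,y_n⟩ = 0.

The symbol lists the remaining half-edges at the two ends of an edge. The rest of the tree is fixed.

Taking leg 0 as the root turns trees into bracketed words. For k = 2 we have W_{n,2} = 2^n. Indeed, the cokernel of Λ^{n+1}⊗Λ^{n−1} → Λ^n⊗Λ^n is the Schur functor of shape 2^n, on which exchanging the two factors is trivial. The restriction of 2^n is 2^{n−1}1, which is ρ_{n,2} by [FHSW].

The space of alternating two-bracket words is multiplicity-free. Hence, for k = 2, the relations (2) span the same space as the Jacobi relations. For general k, both relation spaces arise by grafting subtrees onto the relations for k = 2. So W_{n,k} restricts to ρ_{n,k}.

### 2.2 A polynomial model

Number the vertices and direct the edges. We can list all half-edges vertex by vertex. We can also list first the legs 0,…,m and then the tail and head of each edge. Multiply the tree by the sign of the permutation relating the two lists.

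This presents W_{n,k}⊗sgn by trees whose half-edges are unordered. Reversing an edge gives the factor −1, renumbering the vertices by σ gives sgn(σ)^{n−1}, and the signs in (2) disappear.

Now decorate the legs by vectors of a finite-dimensional space V. Let T be a tree on {1,…,k} with directed edges, and put ℓ_i = n+1−deg_T(i). For a linear functional on (W_{n,k}⊗sgn)⊗_{S_{m+1}}V^{⊗(m+1)}, let f_T(ξ_1,…,ξ_k) be its value on T with ξ_i on all ℓ_i legs at i, divided by ∏ℓ_i!. Write E_{ij} = ξ_i·∂/∂ξ_j.

By polarization, functionals correspond exactly to families (f_T) with the following properties.

- **(H)** f_T is a polynomial, homogeneous of degree ℓ_i in ξ_i. In particular it is zero if some ℓ_i < 0.
- **(S)** Reversing an edge multiplies f_T by −1. Renumbering the vertices, together with their vectors, multiplies it by sgn^{n−1}.
- **(R)** For adjacent vertices i and j,

  E_{ij}f_T + Σ_l f_{T(l)} = 0.

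  Here l runs over the neighbours of i other than j, and T(l) is obtained by moving the edge li from i to j.

Condition (R) is relation (2), in which the half-edge that moves is either a leg or part of an edge.

Call such a family a *solution*. If dim V ≥ λ_1, the multiplicity of λ in W_{n,k} equals that of the Schur module S_{λ′}(V*) in the space of solutions. Thus **shapes are transposed in the polynomial model**.

By Cauchy's formula, polynomials on V^k involve only shapes with at most k rows. For dim V = k, the components with exactly k rows form the ideal generated by det(ξ_1,…,ξ_k). This determinant is alternating and is killed by E_{ij} for i ≠ j. Multiplication by it therefore identifies the solutions for n−1 with the solutions for n that it divides. This proves the recursion in Theorem 1.

### 2.3 Vertices without legs

**Lemma 5.** Let dim V ≤ k−1 and fix a vertex v. Let (f_T) be a nonzero family of polynomials satisfying (R) whenever j is nearer to v than i is. Let d be the largest degree of v in a tree with f_T ≠ 0. If deg_T(v) = d, then f_T is independent of ξ_v.

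*Proof.* We show E_{iv}f_T = 0 for all such T and all i ≠ v, by induction on the distance from i to v.

At distance one this follows from (R), since v has degree d+1 in each T(l). Otherwise let j be the next vertex from i towards v. By induction E_{jv} kills f_T and every f_{T(l)}. By (R) it also kills E_{ij}f_T. Hence E_{iv} = [E_{ij},E_{jv}] kills f_T.

The vectors ξ_i with i ≠ v generically span V, which gives the claim. ∎

So for dim V ≤ k−1, **a solution is determined by the trees in which vertex k has degree n+1**. There are no such trees if k ≤ n+1. This completes the proof of Theorem 1.

We record two further facts. Apply Lemma 5 to functionals on rooted trees, with leg 0 attached to v and left undecorated. This gives:

(3) If dim V < k, then (ρ_{n,k}⊗sgn)⊗_{S_m}V^{⊗m} is spanned by words whose outermost bracket has no generator as an argument.

Next, let a–v–b be a path in a tree. Root this three-vertex subtree at another half-edge of v and apply (1) with k = 3. This gives:

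(4) In W_{n,k}⊗sgn, symmetrizing over n+2 of the 2n remaining half-edges at a and b gives zero.

## 3. Constructing solutions from edge momenta

Let V_0^p = {ξ ∈ V^p : Σξ_i = 0}, where p ≥ 3.

**Lemma 6.** Let dim V = p−1, and let ℓ_1,…,ℓ_p be integers. Restriction is a bijection from the polynomials on V^p of multidegree (ℓ_i) to the polynomials on V_0^p that are homogeneous of degree Σℓ_i and vanish to order at least ℓ_i along ξ_i = 0 for each i.

*Proof.* Put a_i = (−1)^i det(ξ_j : j ≠ i), so that Σa_iξ_i = 0. The inverse sends g to

f = g(a_1ξ_1,…,a_pξ_p) ∏a_i^{−ℓ_i}.

The a_i are pairwise coprime, so the vanishing conditions make f a polynomial. Scaling ξ_i by t scales every a_jξ_j by t, and scales a_j by t for j ≠ i. Hence f has multidegree (ℓ_i). On V_0^p all the a_i coincide, so f restricts to g. The formula also recovers any polynomial of multidegree (ℓ_i) from its restriction. ∎

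For ξ ∈ V_0^k, define the *momentum* q_e of a directed edge e as the sum of the ξ_a on its tail side. Reversing e negates q_e.

Fix an edge e = (i→j), and direct all other edges towards e. Let J be the set of edges adjacent to e. For S ⊆ J, let T_S be the tree in which the edges of S end at i and those of J∖S end at j.

Use the ξ_a with a ≠ j as coordinates on V_0^k. The momenta other than q_e depend neither on S nor on ξ_i, while

(5) q_e = ξ_i + Σ_{a∈J} t_a q_a,

where t = 1_S is the indicator vector of S.

**Lemma 7.** Let dim V = k−1. Let (g_T) be homogeneous polynomials of degree m+1 on V_0^k satisfying (S). Suppose that in every situation as above, g_{T_S} = Ψ(ξ_i,1_S) for all S, where Ψ(ξ_i,t) is homogeneous of degree n in (ξ_i,t) and has degree at most one in each t_a. (The other coordinates are parameters.) Then (g_T) is the restriction of a solution.

*Proof.* Every term of Ψ(ξ_i,1_S) has degree at least n−|S| = ℓ_i in ξ_i. Lemma 6 therefore gives extensions f_T satisfying (H) and (S).

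Euler's identity for Ψ at t = 1_S reads

ξ_i·∂Ψ/∂ξ_i + Σ_{a∈S}(g_{T_S} − g_{T_{S∖a}}) = n g_{T_S}.

The first term is the restriction of (ℓ_i − E_{ij})f_{T_S}. Thus (R) holds on V_0^k. Its left side is multihomogeneous, so it holds everywhere by Lemma 6. ∎

To handle signs, order the edges of T. Let δ(T) be the determinant of the momentum map ℂ_0^k → ℂ^{k−1}, using ξ_1,…,ξ_{k−1} as coordinates. It is multiplied by the sign of any permutation of the edges or of the vertices, and by −1 when an edge is reversed. By (5), δ(T_S) is independent of S.

## 4. Proof of Theorem 2

Let k = n+2, r = n+1 and dim V = r.

**Proposition 8.** The space of solutions is isomorphic to the space of polynomials G(q_1,…,q_r) that are homogeneous of degree n in each vector, transform by sgn^{n−1} under S_r, and satisfy E_{ab}²G = 0 for a ≠ b.

*Proof.* Send a solution to G = f_T, where T is the star with edges a→k. This map is injective by Lemma 5. The conditions on G follow from (H), (S) and (4).

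Conversely, given G, put

g_T = δ(T)^{n−1} G(q_{e_1},…,q_{e_r}).

This is independent of the order of the edges and satisfies (S). Define Ψ by substituting (5) for q_e. It is homogeneous of degree n, and it has degree at most one in t_a because E_{ae}²G = 0. Lemma 7 gives a solution, and its value on the star is G. ∎

We have S^n⊗S^n = ⊕_j S_{(n+j,n−j)}. The kernel of E_{12}² consists of the summands j = 0, 1, and the flip acts on the j-th summand by (−1)^{n−j}. So the conditions on G say that every pair of tensor factors lies in S_{(n+1,n−1)}.

Transpose, and take U of large dimension. Then N_{n,n+2} corresponds to the space K ⊆ Λ^r(Λ^nU) of tensors in which every pair of factors lies in S_{2^{n−1}1²}U. We decompose K by an argument modelled on Kostant's [Ko].

Let c(λ) be the sum of the contents of λ. In terms of matrix units, put Ω = Σe_{pq}⊗e_{qp}. It acts on S_{2^{n−j}1^{2j}}U ⊆ Λ^nU⊗Λ^nU by n−j(j+1), and only odd j occur in Λ²(Λ^nU).

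Hence Σ_{a<b}(n−2−Ω_{ab}) is positive semidefinite on Λ^r(Λ^nU), with kernel K. On S_λU this operator is a constant minus c(λ). So K is a sum of full isotypic components, each of maximal content.

Content is strictly increasing in dominance order. Therefore, if λ occurs in K, every vector of weight λ in Λ^r(Λ^nU) is a highest weight vector. It follows that the highest weight vectors of K are spanned by those monomials

e_𝓕 = ⋀_{S∈𝓕} e_S

that are highest weight vectors and lie in K. Here the e_S form the standard basis of Λ^nU.

A raising operator sends e_𝓕 to a signed sum of distinct monomials. So e_𝓕 is a highest weight vector exactly when 𝓕 is shifted.

Expanding along the first two factors shows that e_𝓕 ∈ K exactly when e_S∧e_{S′} lies in the summand j = 1 for all distinct S, S′ ∈ 𝓕. Put h = |S∖S′|.

- If h ≤ 2, the weight of e_S∧e_{S′} occurs only in summands with j ≤ 2. So the condition holds.
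- If h ≥ 3, then Ω(e_S∧e_{S′}) is (n−h)e_S∧e_{S′} plus h² further distinct signed monomials. So the condition fails.

This proves the formula for N_{n,n+2}.

By Theorem 1, W_{n+1,n+2} = (n+2)∪W_{n,n+2}. Removing a box leaves fewer than n+2 columns only when the box comes from the top row. This is possible precisely for the shapes coming from N_{n,n+2}, which gives the formula for γ_{n+1,n+2}. ∎

**The cases n ≤ 4.** Shifted families correspond to order ideals in the lattice of partitions with at most n parts. An ideal with at most five elements contains only hooks, so each member of 𝓕 differs from [n] in at most one element.

Hence 𝓕 consists of [n] and the sets ([n]∖{n+1−a})∪{n+b}, where (a,b) runs over the boxes of a partition μ of n. All these families satisfy the intersection condition, and

deg 𝓕 = (n+1−μ_n,…,n+1−μ_1, μ′_1, μ′_2,…).

This gives N_{3,5} and N_{4,6} as stated in Theorem 3.

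## 5. The case k = n+3: proofs of Theorems 3 and 4(a)

### 5.1 Reduction to one polynomial

Let k = n+3 and r = n+2. Consider polynomials A(x,y;q_1,…,q_n), homogeneous of degree n−1 in x and of degree n in each other vector, that transform by sgn^{n−1} under permutations of the q_a.

For distinct e, l ∈ [r], put

A_{el}(q_1,…,q_r) = sgn(π)^{n−1} A(q_{π1},q_{π2};q_{π3},…,q_{πr}),

where π is any permutation with π1 = e and π2 = l. Let 𝒳(V) be the space of those A satisfying:

- **(A1)** (y·∂_x)A = 0.
- **(A2)** Σ_{l≠e}A_{el} = 0.
- **(A3)** The polynomial B_l = Σ_{e≠l}u_eA_{el}, regarded as a function of the vectors Q_e = (q_e,u_e) ∈ V⊕ℂ for e ≠ l, is killed by (Q_a·∂/∂Q_b)² for a ≠ b.

Taking coefficients of the u_e in (A3) gives

(6) (q_a·∂_x)²A = 0, and (q_a·∂/∂q_b)²A = 0 for a ≠ b.

**Proposition 9.** For dim V = r, the space of solutions is isomorphic to 𝒳(V).

*Proof.* Let T_{el} be the tree with edges l→e and a→k for a ∈ [r]∖{l}. Send a solution to A = f_{T_{12}}, so that f_{T_{el}} = A_{el}. This map is injective by Lemma 5.

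Condition (A1) is (R) for T_{12} with (i,j) = (2,1). Condition (A2) is (R) with (i,j) = (k,e) for the full star, on which f vanishes by (H).

For (A3), take the star whose outer vertices are the e ≠ l. Let each remaining half-edge at e carry q_e+u_ew, where w stands for the edge from vertex l. Then B_l is the part of its value that is linear in the u_e. So (A3) follows from (4).

Conversely, given A ∈ 𝒳(V), number the edges of T by [r] and put

g_T = δ(T)^{n−1} Σ A_{el}(q_1,…,q_r).

The sum is over the pairs of edges (e,l) with l on the tail side of e. It is independent of the numbering. By (A2), reversing an edge multiplies the sum by (−1)^n. So (S) holds.

In the situation of Lemma 7, with e now the distinguished edge, group the terms according to l.

- If l = e, there are no terms, since all other edges point towards e.
- If l ∈ J, the contribution is t_lA_{el}, with q_e given by (5). The factor A_{el} is independent of t_l by (A1), and has degree at most one in every other t_a by (6).
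- For any other l, the contribution is B_l, where u_f is 1 if l lies on the tail side of the edge f, and 0 otherwise. Here Q_e = (ξ_i,0)+Σ_{a∈J}t_aQ_a, and the other Q_f do not depend on S. So (A3) gives degree at most one in each t_a.

Every contribution is homogeneous of degree n in (ξ_i,t), so Lemma 7 gives a solution. Its value on T_{12} is A(x+y,y;q) = A(x,y;q). ∎

For n = 3, each pair of arguments of B_l lies in S²(S³) = S_{(6)}⊕S_{(4,2)}. Condition (A3) then says that B_l vanishes when Q_a = Q_b. Consequently:

(7) For n = 3, condition (A3) holds if A vanishes when x = q_1 and when q_1 = q_2.

### 5.2 Shapes with five rows, for n = 3

Take dim V = 5. The five-row components consist of the polynomials A = det(x,y,q_1,q_2,q_3)·A′. By (7), they satisfy (A3) automatically.

Conditions (A1) and (A2) say that A′ lies in the kernel of the map

S_{21}⊗Λ³(S²) → S¹⊗Λ⁴(S²)

that alternates y, q_1, q_2, q_3.

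This map is onto. Indeed, an element of the target orthogonal to the image lies in S³ with respect to x and each of the four other arguments. It is then symmetric in all nine tensor factors. Since it is also alternating in the four arguments, it is zero.

We have Λ³(S²) = S_{411}⊕S_{33} and Λ⁴(S²) = S_{5111}⊕S_{431}. By the Littlewood–Richardson rule, the kernel has character

s_{21}(s_{411}+s_{33}) − s_1(s_{5111}+s_{431})

= s_{621}+s_{54}+s_{531}+s_{522}+s_{5211}+s_{432}+s_{4311}+s_{4221}+s_{42111}+s_{3321}.

Adding a column of length five and transposing gives the ten five-column constituents of N_{3,6} in Theorem 3.

### 5.3 Shapes with at most n+1 rows

Let n ≥ 3, V = ℂ^{n+1} and A ∈ 𝒳(V). Put s = q_1+…+q_n and

g(y;q) = A(s,y;q).

By (A1), g is, up to sign, the restriction of A to x+y+s = 0. So g determines A by Lemma 6.

Write E_{ax} = q_a·∂_x, and define

Γ = E_{1x}⋯E_{n−1,x} A(x,y;q_1,…,q_{n−1},z).

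From (6) and [E_{12},E_{2x}] = E_{1x} we get

0 = E_{12}²E_{2x}²A = 4E_{1x}E_{2x}E_{12}A = 4E_{12}E_{1x}E_{2x}A.

The same holds for any two indices. So Γ is SL_{n−1}-invariant in q_1,…,q_{n−1}. It is therefore a form Γ(y,z;ω) of degree n+1 in ω = q_1∧…∧q_{n−1}, and of degree n in each of y and z.

Let ω_a be the wedge of the q_b with b ≠ a, signed so that ω_a∧q_a = q_1∧…∧q_n. By (6),

(8) g = Σ_{a=1}^n Γ(y,q_a;ω_a).

The form Γ has two further properties.

- **(Γ1)** Γ(z,y;ω) = (−1)^nΓ(y,z;ω). To see this, evaluate (A2) at x = y+s and take the component of degree n in both y and q_n.
- **(Γ2)** (s·∂_y)²g = 0. Equivalently, g vanishes to order at least n−1 at y = s. This holds because (A1) makes A an sl_2 highest weight vector of weight one, so that (x·∂_y)²A = 0.

The component of (Γ2) of degree n+3 in q_1 and degree n in q_n, together with (Γ1), gives

(9) (q_1·∂_y)²Γ = (q_1·∂_z)²Γ = 0.

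**Lemma 10.** For n = 3, every form Γ of these degrees satisfying (Γ1) and (Γ2), with g defined by (8), comes from an element of 𝒳(V).

*Proof.* Regard g as a polynomial on x+y+s = 0. It vanishes to order three along y = 0 and along each q_a = 0. By (Γ2) it vanishes to order two along x = 0. So Lemma 6 extends it to a polynomial A, symmetric in the q_a.

Conditions (A1) and (A2) can be checked on x+y+s = 0. There (A1) is Euler's identity for g in y, and (A2) follows from (Γ1).

It remains to check the hypothesis of (7). The value A(−v,y;v,q_2,q_3) is the coefficient of τ⁵ in g(y;q_1+τv,q_2,q_3). It is zero, since g has degree at most four in q_1.

The value A(−y−s,y;v,−v,q_3) is the coefficient of τ⁶ in g(y;q_1+τv,q_2−τv,q_3). Each ω_a has degree at most one in τ. So the term a = 3 of (8) has degree at most four. By (9), the other two terms have degree at most five. This coefficient is therefore also zero. ∎

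We now list the possible highest weight vectors Γ. Use parentheses for minors formed from the leading coordinates, and put

Y = (ωy), Z = (ωz), Δ = (ωyz).

A highest weight vector is invariant under lower unitriangular matrices, so it is determined by its restriction to ω = e_1∧…∧e_{n−1}. This restriction is invariant under the unitriangular groups of the diagonal blocks of sizes n−1 and 2. It is therefore a polynomial in (y), (z), (yz), Y, Z and Δ.

So Γ is such a polynomial times (ω)^p, where p is fixed by the degree in ω. By (9), the first three minors enter only through one of the factors 1, (y), (z), (y)(z), (yz).

We also have p ≥ 0. Indeed, p = λ_{n−1}−λ_n for the weight λ, unless n = 3 and (yz) occurs. In that case the degree in Y, Z, Δ is at most 4, so again p ≥ 0.

The degrees in y and z, together with (Γ1), now leave six candidates, of distinct weights.

| | Γ | weight for n = 3 |
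|---|---|---|
| 1 | (ω)Δ^n | 4433 |
| 2 | (ω)Δ^{n−1}[(y)Z−(z)Y] | 5432 |
| 3 | (ω)²Δ^{n−1}(yz) | 5522 |
| 4 | (ω)Δ^{n−2}YZ(y)(z) | 6431 |
| 5 | Δ^{n−2}YZ[(y)Z+(z)Y] | 5441 |
| 6 | Δ^{n−3}Y²Z²(yz) | 554 |

We test (Γ2). In every term of (8), Z becomes D = (q_1…q_n), and Δ becomes −(q_1…q_n y), which vanishes to order exactly one at y = s. In the a-th term, Y becomes a linear form Y_a in y, with Y_a(q_a) = D and Y_a(q_b) = 0 for b ≠ a.

Candidates 1–3 are divisible by Δ^{n−1}, so they pass. For the others, let g′ be g divided by the displayed power of Δ.

- For candidate 4, g′ at y = s equals D²·(s)·Σ_a(ω_a)(q_a). The sum is a determinant with a repeated row, so it is zero and the candidate passes.
- For candidate 5, g′ at y = s equals (n+1)D³·(s) ≠ 0. The candidate fails.
- For candidate 6, g′ = D²Σ_aY_a²·(yq_a). Its derivative at y = s in the direction q_1 is D⁴·(sq_1) ≠ 0. The candidate fails.

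**Proof of Theorem 3.** By Lemma 10, the remaining constituents of N_{3,6} are the transposes of 4433, 5432, 5522 and 6431, each occurring once. These are 4442, 44321, 44222 and 433211.

For n = 2, relation (2) is the IHX relation, so W_{2,k} is the Whitehouse module. Its character is [GK, RW]

Ind_{S_{k+1}}^{S_{k+2}} ρ_{2,k} − ρ_{2,k+1}.

With [KW], this gives the stated W_{2,5} and W_{2,6}. The theorem now follows from Theorem 1. ∎

**Proof of Theorem 4(a).** In candidates 1–4 the exponent of Δ, which is the length of row n+1, is at least n−2 ≥ 2. Transposing, every constituent of W_{n,n+3} with at most n+1 columns has at least two boxes outside its first n columns. The same is clear for constituents with more columns. After removing one box, more than n columns remain. ∎

## 6. Proof of Theorem 4(b)

Let 𝔤 be a Lie superalgebra of operators. Call a homogeneous c ∈ 𝔤 a *sandwich* if c² = 0 and c𝔤c = 0.

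The next lemma is a form of the sandwich theorem of Zel'manov and Kostrikin [ZK]. The approach through Lyndon words goes back to Backelin and Chanyshev [Ch]. We include a proof because we need the super case.

**Lemma 11.** Finitely many sandwiches generate a nilpotent associative algebra.

*Proof.* If a and b are sandwiches, so is their supercommutator. In checking this, the only terms that are not visibly zero have the form abθab with θ ∈ 𝔤 homogeneous, and

abθab = ab[θ,a]b ± abaθb = 0.

Order the generators. Call a word in them *normal* if its value is not a linear combination of lexicographically larger words of the same length. Factors of normal words are normal.

The standard bracketing of a Lyndon word u equals u plus a combination of larger words, and it is a sandwich. Hence uu and uvu are not normal when u and v are Lyndon words.

Suppose the algebra is not nilpotent. The largest nonzero word of each length is normal, so there is an infinite word all of whose factors are normal. Choose a minimal nonempty closed shift-invariant set of such words, and let M be its least element. Every prefix M_t of M recurs in M, and no shift of M is smaller than M.

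Choose R ≥ 1 so that, for each letter z, if zM_R is normal then zM_t is normal for all t. Write M = vzM_R…, where z is a letter and the displayed M_R is its first occurrence after the initial one. Then zvz is normal, so v is neither empty nor Lyndon.

The least nonempty suffix u of v is thus a proper suffix, and it is Lyndon. It is a prefix of M, since no shift of M is smaller than M. If |u| ≤ R, then uzu is a factor of M, which is impossible. If |u| > R, then u contains an earlier noninitial occurrence of M_R, which is also impossible. ∎

Let L = ⊕L_k be the free Filippov n-superalgebra on a purely odd space V of dimension j. Thus

L_k = (ρ_{n,k}⊗sgn)⊗_{S_m}V^{⊗m}.

We must show that L_k = 0 for large k.

The inner operators [u_1,…,u_{n−1},·] are superderivations and span a Lie superalgebra 𝔤. Every bracketed word is a combination of combs [FHW, Proposition 3.1]. So the subalgebra generated by a graded subspace P is spanned by the images of P under products of inner operators with entries in P.

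By (1), a word with k ∈ {2,3,4} brackets vanishes if one odd element of L occupies more than n+k−2 of its arguments.

**Case n ≥ 4.** Since 2n−2 > n+1, the operator [x,…,x,·] is a sandwich for every x ∈ V. Finitely many of these span all inner operators with entries in V. Lemma 11 shows that L is finite-dimensional.

**Case n = 3.** All elements of L are odd, and the bracket is symmetric. So L′ = ⊕_{k≥1}L_k is spanned by cubes [u,u,u] with u ∈ L. By (3), L_k ⊆ [L′,L′,L′] for k > j. Hence L′ is generated by finitely many cubes.

A two-bracket word having the same cube as two of its arguments is zero, because it is a four-bracket word in which u occurs six times.

Let w and w′ be cubes, and put c = [w,w′,·]. Then c² = 0, and for θ ∈ 𝔤,

cθc = c[θw,w′,·] + c[w,θw′,·] + c²θ = 0.

So c is a sandwich. By Lemma 11, L′ is finite-dimensional, and hence so is L. ∎

## References

[Ch] A. D. Chanyshev, *Regular words and the sandwich-algebra theorem*, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. 1990, no. 5, 84–85.

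[FHSW] T. Friedmann, P. Hanlon, R. P. Stanley, M. L. Wachs, *On a generalization of Lie(k): a CataLAnKe theorem*, arXiv:1710.00376.

[FHW] T. Friedmann, P. Hanlon, M. L. Wachs, *On an n-ary generalization of the Lie representation and tree Specht modules*, arXiv:2402.19174.

[GK] E. Getzler, M. Kapranov, *Cyclic operads and cyclic homology*, in Geometry, Topology, and Physics, International Press, 1995.

[Ko] B. Kostant, *Eigenvalues of a Laplacian and commutative Lie subalgebras*, Topology 3 (1965), suppl. 2, 147–159.

[KW] W. Kraśkiewicz, J. Weyman, *Algebra of coinvariants and the action of a Coxeter element*, Bayreuth. Math. Schr. 63 (2001), 265–284.

[MS1] M. Maliakas, D.-D. Stergiopoulou, *On the free LAnKe on 3n−2 generators: a theorem of Friedmann, Hanlon, Stanley and Wachs*, arXiv:2401.09405.

[MS2] M. Maliakas, D.-D. Stergiopoulou, *On the action of the symmetric group on the free LAnKe: a question of Friedmann, Hanlon, Stanley and Wachs*, arXiv:2410.06979.

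[RW] A. Robinson, S. Whitehouse, *The tree representation of Σ_{n+1}*, J. Pure Appl. Algebra 111 (1996), 245–253.

[ZK] E. I. Zel'manov, A. I. Kostrikin, *A theorem on sandwich algebras*, Trudy Mat. Inst. Steklov. 183 (1990), 106–111.
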